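# Excluding a single-crossing matching minor: a width bound of degree 63

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Thilikos and Wiederrecht proved that a brace excluding the single-crossing matching grid of order $k$ is Pfaffian or has bounded perfect matching width. Their bound comes from the Directed Grid Theorem, for which the best known bound is $O(k^{20\,031\,568})$. We prove the bound $O(k^{63}\log^{14}k)$, and the same bound on the exponent of their algorithm for the permanent. We do so by giving a new proof of the grid theorem for bipartite matching minors that avoids the Directed Grid Theorem.

## 1. Results

Let $B$ be a bipartite graph with a perfect matching. We use the terminology of [GTW]. A subgraph $J$ is *conformal* if $B-V(J)$ has a perfect matching. A *bisubdivision* replaces edges by paths of odd length. We write $CG_k$ for the cylindrical matching grid of order $k$. The *single-crossing matching grid* $SG_k$ is the $2k\times 2k$ grid with $K_{3,3}$ glued along its central 4-cycle.

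A *perfect matching decomposition* is a cubic tree with leaf set $V(B)$. Its *width* is the largest number of edges that a perfect matching has in a cut displayed by a tree edge. The minimum width is $\operatorname{pmw}(B)$.

**Previous results.** Let $H$ be a matching minor of $SG_k$. The main theorems of [GTW] give constants $h_1,h_2$ with the following properties.

- Every brace with no $H$ matching minor is Pfaffian or has perfect matching width at most $h_1$.
- Perfect matchings of bipartite graphs with no $H$ matching minor can be counted in time $O(|V(B)|^{h_2})$.

The constants come from the matching grid theorem of Hatzel, Rabinovich and Wiederrecht [HRW], which is deduced from the Directed Grid Theorem. For the latter, Kawarabayashi and Kreutzer [KK] gave a non-elementary bound. Hatzel, Kreutzer, Milani and Muzi [HKMM] improved it to a tower of height 22. A November 2026 preprint of Campos, Ibiapina, Lopes, Nogueira and Sau [CILNS] gives $O(k^{20\,031\,568})$. To my knowledge, this is the best bound available for the matching grid theorem, for $h_1$ and for $h_2$.

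**Theorem 1.** Let $k\ge2$. If $B$ contains no conformal bisubdivision of $CG_k$, then $B$ has a perfect matching decomposition of width at most $\omega=O(k^{63}\log^{14}k)$. Such a decomposition can be found in time $|V(B)|^{O(\omega)}$.

**Theorem 2.** Let $k\ge 2$ and let $H$ be a matching minor of $SG_k$.

1. Every brace with no $H$ matching minor is Pfaffian or has perfect matching width $O(k^{63}\log^{14}k)$.
2. The perfect matchings of a bipartite graph $B$ with no $H$ matching minor can be counted in time $|V(B)|^{O(k^{63}\log^{14}k)}$.

*Proof of Theorem 2 from Theorem 1.* By [GTW, §5.2], a brace containing a conformal bisubdivision of $CG_{96(k+2)+6}$ is Pfaffian or has $SG_k$ as a matching minor. This gives (1).

By [GTW, §6.1], counting reduces in polynomial time to weighted counting on the braces of $B$, which also exclude $H$. Weighted counting takes polynomial time on a Pfaffian brace, and time $|V(B)|^{O(\omega)}$ given a decomposition of width $\omega$. This gives (2). ∎

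The improvement is quantitative: the dichotomy conjectured in [GTW] is not addressed. Our proof changes the perfect matching, so it does not improve the Directed Grid Theorem itself.

**Tools and credit.** The proof of Theorem 1 uses Menger's theorem, linear programming duality, the Lovász Local Lemma, and the following result.

**Cut-matching theorem** (Khandekar, Rao and Vazirani [KRV]). Let $T$ be a set of even size $n$. In each round we choose a bisection of $T$, and an adversary adds a perfect matching across it. We have a strategy ensuring that, after $O(\log^2n)$ rounds, every $Y\subseteq T$ is joined to $T\setminus Y$ by at least $\frac12\min(|Y|,n-|Y|)$ edges.

Several ideas come from earlier grid theorems.

- The path through a bramble and the sparse/dense alternative follow Reed and Wood [RW] and [KK].
- Our chains adapt the path-of-sets systems of [CC]. Closing them with a minimal return linkage follows the plan of [KK, HKMM].
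- The alternative between many leaves and a long path follows [LS].
- The use of distances to order the meetings of two linkages appears in [CILNS].

The main additional tool here is that we may reverse paths, provided all in-degrees are eventually restored.

## 2. Perfect orientations, fences and walls

Paths and cycles in digraphs are directed. A *linkage* is a set of vertex-disjoint paths. We write $d^+(Y)$ and $d^-(Y)$ for the numbers of edges leaving and entering $Y$. Parallel edges are allowed.

Colour the two sides of $B$ black and white. An orientation is *perfect* if every black vertex has in-degree one and every white vertex has out-degree one. Equivalently, the edges directed from white to black form a perfect matching. We use two elementary facts.

- **(P1)** Reversing a cycle preserves all in-degrees and all values $d^+(Y)$. Reversing $j$ edge-disjoint paths changes degrees only at their endpoints, and changes each $d^+(Y)$ by at most $j$.
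- **(P2)** A vertex of in-degree one or out-degree one cannot be an inner vertex of two edge-disjoint paths.

The *fence* $F_r$ has $2r$ *rows*. Row $i$ is the path $(i,0),(i,1),\dots,(i,4r+1)$. At each *time* $t=1,\dots,4r$ it has the following edges, called *rungs*, whenever both ends exist.

| $t \bmod 4$ | rungs |
|---|---|
| 1 | $(i,t)\to(i+1,t)$ for even $i$ |
| 2 | $(i,t)\to(i+1,t)$ for odd $i$ |
| 3 | $(i,t)\to(i-1,t)$ for even $i$ |
| 0 | $(i,t)\to(i-1,t)$ for odd $i$ |

The *wall* $W_r$ is $F_r$ with its even rows reversed.

To *split* a vertex is to replace it by an edge whose tail receives its in-edges and whose head emits its out-edges. Apart from the ends of its rows, $W_r$ arises by splitting every vertex of a directed $2r\times2r$ grid. In this grid, odd rows point right, even rows left, odd columns up and even columns down. Column $j$ corresponds to times $2j-1$ and $2j$.

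Similarly, take $k$ equally directed concentric cycles, crossed by $2k$ radial paths of alternating directions. Splitting all vertices of this cylindrical grid gives a perfect orientation of $CG_k$.

**Lemma 3.** Let $k\ge2$, and let $e$ be a new edge between the two sides of $B$. If a perfect orientation of $B+e$ contains a subdivision of $W_{9k}$, then $B$ contains a conformal bisubdivision of $CG_k$.

*Proof.* In the directed grid above, for $a=1,\dots,k$, take the rectangle on rows $2a-1,\ 4k+2-2a$ and columns $2a,\ 6k+1-2a$. These rectangles are concentric directed cycles. Together with columns $2k+1,\dots,4k$ between rows $1$ and $2k-1$, they form a cylindrical grid.

Place three copies side by side. Through rows $4k+1$ and $4k+2$, each copy reaches each other copy while avoiding the third. We obtain disjoint subdivisions $J_1,J_2,J_3$ of the oriented $CG_k$ with the same property.

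Suppose $e$ is a matching edge. Since $B$ has a perfect matching, $e$ lies on a directed cycle. Follow that cycle from the head of $e$ to its tail. If it meets $J_1\cup J_2\cup J_3$, replace the part between the first and last meetings by a path avoiding some $J_l$. The resulting closed walk contains a cycle through $e$ disjoint from $J_l$, and we reverse this cycle.

Thus we may assume that $e$ is not a matching edge and that some $J_l$ avoids $e$. Every vertex of $J_l$ has an in-edge and an out-edge in $J_l$, so its matching edge lies in $J_l$. Hence $J_l$ is conformal in $B$. Vertices of out-degree two are black and those of in-degree two are white, as in $CG_k$. So the paths between vertices of degree three have the correct parities, and $J_l$ is a bisubdivision. ∎

From now on $r\ge2$ is fixed.

## 3. From tracks to a fence

A *track system* consists of a linkage, whose paths are *lanes*, and disjoint vertex sets $\Omega_1,\dots,\Omega_\ell$, called *windows*, such that:

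- each lane is a concatenation of nonempty subpaths lying in $\Omega_1,\dots,\Omega_\ell$;
- inside each window, the first vertex of every lane has a path to the last vertex of every lane.

**Lemma 4.** There are $p=O(r^2)$ and $\ell=O(r^5)$ such that every track system with $p$ lanes and $\ell$ windows contains a subdivision of $F_r$ inside its windows. Its rows start at first vertices of lanes and end at last vertices of lanes.

*Proof.* Put $h=3r$, $\rho=8r$ and $p=2h(\rho+1)+2$. A *jump* is a path inside one window, from one lane to another, with no inner vertex on a lane.

**Step 1: ladders.** A *ladder* consists of distinct lanes $x_0,\dots,x_\rho$ and $\rho$ windows. Each of these windows contains jumps from $x_i$ to $x_{i+1}$ for all $i<\rho$, such that jumps whose indices have equal parity are disjoint.

A ladder gives the fence. Start row $i$ on $x_{2i-2}$, and spend two windows on each time $t$. The rows always occupy alternate lanes.

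- If the rungs at time $t$ point up, the rows stay where they are. Each rung uses two jumps, one per window, joined along the empty lane between the rows.
- If the rungs point down, every row moves up two lanes. Row $i-1$ arrives in the second window on the lane that row $i$ left in the first. The piece of that lane in between serves as the rung.

We therefore assume that there is no ladder.

**Step 2: hubs.** Consider a range of consecutive windows. An *out-hub* consists of a *root* lane and $h$ other lanes, its *tips*. For each tip, the range must contain a path from the first vertex of the root to that tip, meeting the tips only in its last vertex. An *in-hub* is defined by reversing all edges and the order of the windows.

We claim that any $h^2(\rho+1)$ consecutive windows contain an out-hub. By symmetry they then contain an in-hub.

Fix a root $x$. Let $U\ni x$ and $S\subseteq U\setminus\{x\}$ be sets of lanes. Call $(U,S)$ *attainable* if, in the windows used so far, every lane of $U$ is reached from the first vertex of $x$ by a path that, apart from its last vertex, meets only lanes of $U\setminus S$. Initially $(\{x\},\emptyset)$ is attainable. It suffices to show that, while $|S|<h$, the next $h(\rho+1)$ windows let us increase $|S|$ while adding at most $\rho+1$ lanes to $U$. Suppose they do not.

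Take a path in one of these windows that starts on a lane $x_0\in U$ and otherwise avoids the lanes of $U$. List the lanes it meets in order of first visit. Call the list $(x_0,\dots,x_j)$ a *strand* of length $j$. In every window, every lane outside $U$ ends some strand.

Every strand of positive length starts in $S$, since otherwise we could add $x_1$ to $U$ and $S$. Also, there are no strands
$$(x_0,\dots,x_j,y),\qquad(x_0,\dots,x_j,y')$$
with $y\ne y'$ and $j<\rho$, even in different windows. Otherwise we could add their lanes to $U$ and replace $x_0$ in $S$ by $y,y'$.

Hence the strands of length at most $\rho$ starting at a given $x_0$ are prefixes of one list. Together they cover at most $h\rho$ lanes outside $U$. Since $p>|U|+h\rho$, every window has a strand of length $\rho$. So $\rho+1$ windows have the same strand $(x_0,\dots,x_\rho)$.

In each of these windows except the first, the path first reaches $x_{i+1}$ by a jump from $x_i$. Indeed, suppose it jumps from $x_j$ with $j<i$. We can reach $x_j$ using the first of these windows, follow that lane, and take the jump. So we could add $x_1,\dots,x_{i+1}$ to $U$ and replace $x_0$ in $S$ by $x_i,x_{i+1}$.

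The remaining $\rho$ windows therefore form a ladder. This contradiction proves the claim.

**Step 3: assembly.** A range of $h+1$ windows is a *connector*. In it, the first vertices of any $j\le h+1$ lanes can be linked to the last vertices of any $j$ lanes. This follows from Menger's theorem: fewer than $j$ vertices miss a lane of each set and an entire window.

A *round* consists of an in-hub, a connector, an out-hub and a connector, in consecutive ranges. Take $16r^2$ rounds, which need $O(r^5)$ windows.

We build disjoint paths, called *threads*. In each hub, $h$ threads follow the tips. A new thread is *born* at the last vertex of the root of each in-hub. The next connector links the $h+1$ threads to the tips and root of the out-hub. The thread reaching that root *dies* at its first vertex. The other $h$ continue to the next round.

At a birth, the in-hub offers a path to the new thread from any other living thread of our choice. At a death, the out-hub offers a path from the dying thread to any other living thread of our choice. These paths otherwise avoid all threads. We use at most one per hub.

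Divide the rounds into $4r$ phases of $4r$ rounds. Since $h=3r$, at least $r$ threads are born and die within each phase. Reserve $r$ of them.

Start the $2r$ rows on initial threads. When the thread of a row dies, move the row to a living thread that is neither reserved nor occupied by a row. One exists because $h>r+(2r-1)$.

Use the reserved threads of phase $t$ for the rungs at time $t$. At its birth, feed such a thread from the required source row. At its death, continue it to the required target row. Each row meets at most one rung per phase, so we obtain a subdivision of $F_r$. ∎

## 4. From a chain to a wall

A *chain* of width $m$ and length $L$ in a digraph $D$ consists of a subgraph $G$, a function $\lambda:V(G)\to\mathbb Z$, and sets $T_0,\dots,T_L\subseteq V(G)$ of size $m$, such that:

- **(C1)** $\lambda$ never decreases along an edge of $G$, and its values on $T_i$ are smaller than its values on $T_{i+1}$.
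- **(C2)** If $A\subseteq T_i$, $A'\subseteq T_{i+1}$, and $X$ is an edge set with $|A|,|A'|>|X|$, then $G-X$ has an $A$–$A'$ path.
- **(C3)** $D$ has at least $m/4$ edge-disjoint $T_L$–$T_0$ paths with distinct starts and distinct ends.

**Lemma 5.** There are $m=O(r^2)$ and $L=O(r^5)$ with the following property. If a perfect orientation $D$ contains a chain of width $m$ and length $L$, then some perfect orientation of the same graph contains a subdivision of $W_r$.

We first reverse $r$ paths returning from the end of the chain to its beginning. We then find a fence in the resulting orientation, and restore the degrees by reversing $r$ paths through its even rows.

*Proof.* Take $p,\ell$ from Lemma 4, and put
$$s=6r,\quad g=20s,\quad m=2g^2+2p,\quad a=s+5,\quad \alpha=a+12r+2,\quad L=2\alpha+12\ell.$$
By (C2), for $x<m/2$ and $i<j$,
$$d_G^+(Y)\le x\ \text{ and }\ |Y\cap T_i|>x\quad\Longrightarrow\quad |T_j\setminus Y|\le x.\tag{1}$$

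**Step 1: an order with few backward edges.** Choose $3r$ paths as in (C3), using as few edges outside $G$ as possible. Let $\hat G$ be their union with $G$. Form the residual digraph by reversing these paths in $\hat G$. No residual cycle uses an edge outside $G$, since augmenting along it would improve our choice.

Order the residual strong components topologically, and refine each nontrivial component by $\lambda$. Number the resulting classes in order, obtaining $\sigma:V(\hat G)\to\mathbb Z$.

An edge of $\hat G$ can decrease $\sigma$ only if it lies on a chosen path and joins different components. Each chosen path visits the components in decreasing order, so it descends across a given threshold at most twice. Consequently,
$$\text{at most $s$ edges of $\hat G$ descend across any threshold of $\sigma$.}\tag{2}$$

Let $\sigma_i$ be a median value attained by $\sigma$ on $T_i$. By (1) and (2), at most $s$ vertices of $T_i$ have $\sigma<\sigma_{i-1}$, and at most $s$ have $\sigma>\sigma_{i+1}$. The medians are distinct by (C1), so they strictly increase.

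Let *level $j$* be $\{v:\sigma_j\le\sigma(v)<\sigma_{j+1}\}$, where $\sigma_{-1}=-\infty$ and $\sigma_{L+1}=\infty$. For $1\le i\le L-3$, let $J_i$ be the union of levels $i-1,\dots,i+2$. It contains all but at most $2s$ vertices of each of $T_i$ and $T_{i+1}$.

**Step 2: the return paths.** In this step, degrees refer to $\hat G$. Start with $I^-=\{\sigma\le\sigma_a\}$ and $b=a$. While some $I\subseteq I^-$ satisfies
$$|I\cap T_{b-1}|\ge m/2,\qquad d^-(I)<d^-(I^-),$$
replace $(I^-,b)$ by $(I,b-1)$. By (2), this stops with $b\ge5$. We have $|I^-\cap T_b|\ge m/2$, so (1) gives $|T_{b-1}\setminus I^-|\le s$.

Write $e(Y,Y')$ for the number of edges from $Y$ to $Y'$. For $Y\subseteq I^-$, the stopping condition applied to $I^-\setminus Y$ gives
$$e(Y,I^-\setminus Y)<e(V(\hat G)\setminus I^-,Y)\quad\Longrightarrow\quad |Y\cap T_{b-1}|>m/2-s.\tag{3}$$
Symmetrically, obtain $I^+\subseteq\{\sigma\ge\sigma_{L-a}\}$ containing at least half of some $T_{b'}$, where $L-a\le b'\le L-5$. It satisfies the reversed form of (3).

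There are $r$ edge-disjoint $I^+$–$I^-$ paths in $\hat G$. Otherwise some $Y\supseteq I^+$ disjoint from $I^-$ has $d^+(Y)<r$. By (1), $|T_L\setminus Y|<r$ and $|T_0\cap Y|<r$. Then more than $r$ paths from Step 1 leave $Y$, a contradiction.

Let $\mathcal R$ consist of $r$ such paths, meeting $I^+\cup I^-$ only at their endpoints. Reverse them, turning $D$ into $D'$ and $\hat G$ into $G'$. Let $G''$ be $G'$ without the edges that decrease the level.

**Step 3: the chain survives.** We claim that, for $1\le i\le L-3$, $A\subseteq T_i$ and $A'\subseteq T_{i+1}$,
$$|A|,|A'|>|X|+g\quad\Longrightarrow\quad G''[J_i]-X\text{ has an $A$–$A'$ path.}\tag{4}$$

By (2), at most $s+r$ edges of $\mathcal R$ ascend across any threshold. So at most $3s$ edges of $\mathcal R$ cross it, and at most $3s$ edges of $G'$ descend across it.

Let $Y$ be the set reachable from $A\cap J_i$ in $G''[J_i]-X$. At most $|X|+9s$ edges leave $Y$ in $G'[J_i]$. The restriction of $\mathcal R$ to $J_i$ consists of at most $7s$ paths. By (P1), at most $|X|+16s$ edges leave $Y$ in $\hat G[J_i]$.

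Delete these edges, and the at most $2s$ edges descending across the boundaries of $J_i$. By (C2), a path from $A\cap J_i$ to $A'\cap J_i$ remains. It cannot leave $J_i$, so it stays in $Y$. This proves (4).

**Step 4: a track system.** For $2\le i\le L-3$, call $v\in T_i$ *good* if

- it reaches more than $g$ vertices of $T_{i+1}$ in $G''[J_i]$, and
- it is reached by more than $g$ vertices of $T_{i-1}$ in $G''[J_{i-1}]$.

Any $g+1$ vertices failing the first condition would together reach at most $g(g+1)<m-g$ vertices, contrary to (4). The second condition is symmetric. So all but at most $2g$ vertices of $T_i$ are good. By (4), every good vertex of $T_i$ reaches every good vertex of $T_j$ in $G''$ when $j\ge i+3$.

Let $H$ consist of the good vertices and, for each $i$, all paths of $G''[J_i]$ from a good vertex of $T_i$ to a good vertex of $T_{i+1}$. Its edges raise the level by at most three. A vertex of $H$ in level $j$ reaches a good vertex in some $T_i$ with $i\le j+2$, and is reached from one with $i\ge j-2$. Hence
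$$\text{in $G''$, each vertex of $H$ reaches all vertices of $H$ at least seven levels later.}\tag{5}$$

If $|X|<p$, induction using (4) shows that more than $p+g$ good vertices of each $T_i$ are reachable in $H-X$ from the good vertices of $T_2$. So $H$ has $p$ edge-disjoint paths from good vertices of $T_2$ to good vertices of $T_{L-3}$. Call them lanes.

Divide levels $\alpha,\dots,L-\alpha-1$ into $\ell$ windows of twelve levels. The windows contain no endpoint of a lane or of a path of $\mathcal R$. So the lanes are vertex-disjoint there, by (P2). Each lane enters a window in its first three levels and leaves from its last three. By (5), and since levels never decrease in $G''$, we have a track system. Lemma 4 gives a subdivision of $F_r$ in it.

**Step 5: restoring the degrees.** Call the original ends of $\mathcal R$ *sources*, counted with multiplicity. Call the starts of the $r$ even rows *targets*. We link sources to targets by $r$ edge-disjoint paths in $G'$. We use only edges inside the levels below $\alpha$ and the lane edges entering the first window.

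Discard some sources, some targets and an edge set $X$, fewer than $r$ objects in all. By Menger's theorem, it suffices to show that a remaining source reaches a remaining target.

Let $Y$ be the set reachable from the remaining sources in $G'[I^-]-X=\hat G[I^-]-X$. More than $|X|$ sources remain, and their paths in $\mathcal R$ enter $Y$ by distinct edges. By (3), $|Y\cap T_{b-1}|>m/2-s>r+g$. By (4), we can therefore reach a good vertex of every $T_i$ with $b\le i\le\alpha-2$, using only levels up to $i+1$.

Among the $12r$ levels preceding $\alpha$, some twelve consecutive levels contain no tail of an edge of $X$. We can reach a good vertex in the first three of them. The lane of some remaining target avoids $X$, and it has a vertex in the last three. By (5) we reach this vertex, and then the target.

Symmetrically, link the ends of the even rows to the original starts of $\mathcal R$, using the levels after the windows. Together with the even rows, these linkages give $r$ edge-disjoint paths from the original ends of $\mathcal R$ to its original starts. Reversing them in $D'$ restores all in-degrees and turns the fence into a subdivision of $W_r$. ∎

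## 5. Finding chains

From now on, "chain" means one with the parameters of Lemma 5. Put
$$\Lambda=4L+5=O(r^5),\qquad d_N=\lceil\sqrt{1200\,mN}\,\rceil.$$
A linkage is *recurrent* if every vertex set $Y$ satisfies
$$3d^+(Y)\ge\min(\text{number of its ends in }Y,\ \text{number of its starts outside }Y).$$

**Lemma 6.** Let $\mathcal P$ be a recurrent linkage of at most $N$ paths, and let $\mathcal Q$ be a linkage. Suppose an integer function $\lambda$ is nondecreasing along each path of $\mathcal P$ and constant on each path of $\mathcal Q$. Let $\Phi$ be a set of common vertices of the two linkages, called *points*, with at most one point for each pair $(P,Q)$. Suppose each $P\in\mathcal P$ has at most $\Delta$ points with any given value of $\lambda$. If $d=d_N$ and
$$|\Phi|>\Lambda\bigl(d|\mathcal Q|+N(d+\Delta)\bigr),$$
then there is a chain.

*Proof.* **A layered digraph.** Set $\Phi_0=\Phi$. Obtain $\Phi'_j$ from $\Phi_j$ by deleting the last $d$ points of each $Q$. Obtain $\Phi_{j+1}$ from $\Phi'_j$ by deleting, on each $P$, the last $d$ points and all points having the same $\lambda$-value as one of them. When fewer than $d$ points remain on a path, delete them all. The hypothesis gives $\Phi_\Lambda\ne\emptyset$.

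Form layers corresponding to $\Phi_\Lambda,\Phi'_{\Lambda-1},\Phi_{\Lambda-1},\dots,\Phi_0$. The nodes for $\Phi_j$ are the paths of $\mathcal P$ meeting it, each identified with its last point in $\Phi_j$. The nodes for $\Phi'_j$ are the paths of $\mathcal Q$ meeting it.

Join a node $P$ for $\Phi_{j+1}$ to the paths $Q$ through its last $d$ points of $\Phi'_j$. Join a node $Q$ for $\Phi'_j$ to the paths $P$ through its last $d$ points of $\Phi_j$.

Every node outside the last layer has out-degree $d$, and each $\mathcal P$-layer has at most $N$ nodes. A path between $\mathcal P$-nodes lifts to a walk in $G=\bigcup\mathcal P\cup\bigcup\mathcal Q$, using only the paths named by its nodes. The value of $\lambda$ is strictly larger at its end than at its start.

**Dependent random choice.** Consider the uniform forward random walk. For any positive number of steps, it goes from a given node to another given node with probability at most $1/d$.

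Call a pair $(u,u')$ of $\mathcal P$-nodes four layers apart *rich* if $\Pr(u\to u')>3m/d^2$. Each intermediate node accounts for probability at most $1/d^2$. So a rich pair remains connected after $3m$ intermediate nodes are deleted. A four-step walk from $u$ produces a non-rich pair with probability at most $3mN/d^2\le1/400$.

Call $(u,v)$ *fine* if $v$ is reachable from $u$ in two steps, and two further steps produce a pair $(u,u')$ that is non-rich with probability at most $1/200$. By Markov's inequality, a two-step walk from $u$ produces a fine pair with probability at least $1/2$.

Suppose $(u,v)$ is fine for every $u$ in a set $C$. Walk from $v$, reaching $u'$ after two steps and $v'$ after four. With probability at least $1/4$, both of the following hold:

- $(u,u')$ is rich for at least $99\%$ of the nodes $u\in C$;
- $(u',v')$ is fine.

Some $v'$ accounts for probability at least $1/(4N)$, and each $u'$ contributes at most $1/d^2$ to it. So at least $d^2/(4N)\ge2m$ nodes $u'$ work with the same $v'$. Let $C'$ consist of $2m$ of them, and repeat with $(C',v')$.

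Start with $C=\emptyset$ and $v$ in the first layer. We obtain sets $C_0,\dots,C_{2L+1}$ of size $2m$, four layers apart. Every node of $C_j$ reaches every node of $C_{j+1}$, through the node $v$ between them. At least $90\%$ of the nodes of $C_j$ form rich pairs with at least $90\%$ of $C_{j+1}$. Let $T_i\subseteq C_{2i}$ consist of $m$ such nodes. Then (C1) holds.

**Verification of (C2) and (C3).** An edge set $X$ meets the paths of at most $|X|$ nodes per layer. If $|A|,|A'|>|X|$, choose unaffected nodes $u\in A$ and $u'\in A'$. More than $m>|X|$ nodes of $C_{2i+1}$ form rich pairs with both, so one of them is unaffected. Richness now gives a route avoiding all affected nodes. This proves (C2).

For any $Y$, put $\kappa=|T_L\setminus Y|+d^+(Y)+|T_0\cap Y|$. The vertices of each $T_i$ lie on distinct paths of $\mathcal P$. So at least $m-\kappa$ paths of $\mathcal P$ end in $Y$, and at least $m-\kappa$ start outside $Y$. Recurrence gives $3\kappa\ge m-\kappa$. Menger's theorem yields (C3). ∎

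**Lemma 7.** Let $D$ be a perfect orientation without a chain. Let $S_1,\dots,S_\mu$ be disjoint subpaths, called *segments*, of a path $P$. Suppose $0<\delta<1$ and
$$\delta n\ge8\Lambda d_n,\qquad\delta\mu>16\Lambda n.$$
Let $\mathcal L$ be a recurrent linkage of at most $n$ paths from white vertices to black vertices. Then some linkage with the same sets of starts and ends is *light*, meaning that at most $\delta\mu n$ pairs (path, segment) intersect.

*Proof.* Among all such linkages, choose $\mathcal L$ with the fewest edges outside $P$. Because of the colours of the endpoints, any edge-disjoint paths joining these starts to these ends are vertex-disjoint.

Reverse $\mathcal L$ in $P\cup\bigcup\mathcal L$. A resulting cycle would use an edge outside $P$, and augmenting along it would improve $\mathcal L$. So there is a linear order in which edges of $\mathcal L$ ascend and all other edges of $P$ descend. At most $n$ edges ascend across any threshold. Hence $P$ crosses it at most $2n+1\le3n$ times.

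Use at most $\mu/n$ thresholds to divide the order into intervals, each containing the first vertices of at most $n$ segments. Let $\lambda$ number the intervals. Each interval meets at most $7n$ segments.

Let $\mathcal Q$ consist of the maximal subpaths of segments lying in one interval. Then $|\mathcal Q|\le4\mu$. Choose one point for each intersecting pair (path, segment). If $\mathcal L$ is not light, the number of points exceeds
$$\delta\mu n>\Lambda(4\mu d_n+8n^2).$$
Since $d_n\le n$, Lemma 6 with $\Delta=7n$ gives a chain, a contradiction. ∎

Give the vertices of a digraph positive lengths $z(v)$. A *potential* is a function $\pi$ with $\pi(v)\le\pi(u)+z(v)$ for every edge $uv$. A linkage is *geodesic* if, for some potential, equality holds on all its edges.

**Lemma 8.** Let $K=O(r^2)$ be the number of edges of $W_r$. There is $N=O(r^{26}\log^4r)$ with the following property. Let $\mathcal P,\mathcal Q$ be recurrent linkages of $N$ paths in a digraph without a chain. Suppose they are geodesic in a common subgraph, for the same lengths. Then at most $N^2/(8K)$ pairs $(P,Q)$ intersect.

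*Proof.* Put $\eta=\lceil2\log_2N\rceil+1$, $d=d_N$ and $\Theta=8\eta\Lambda d$. Choose $N=O(m\Lambda^4K^2\log^4r)$ with
$$N/(8K)\ge256\eta^2\Lambda^2d.$$
Suppose $E>N^2/(8K)$ pairs intersect, and choose one point for each.

Let $\pi,\pi'$ be potentials for $\mathcal P,\mathcal Q$, and put $\tau=\pi-\pi'$. Then $\mathcal P$ increases in the lexicographic order by $(\tau,\pi)$. Along $\mathcal Q$, the value of $\tau$ never increases, and $\pi$ increases whenever $\tau$ is constant. So $\mathcal Q$ increases in the lexicographic order by $(-\tau,\pi)$. Break ties identically in the two orders.

We construct successively finer partitions $\Pi_0,\dots,\Pi_\eta$, starting with a single part, whose parts are intervals in both orders. Parts with at most one point are left alone.

- A part containing several $\tau$-classes is split into the class of a median point, the classes below it, and the classes above it.
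- A part inside one $\tau$-class is split into two intervals, dividing its points as evenly as possible.

Each part has at most three children. Along any branch, all steps but at most one halve the number of points, rounding up. So the parts of $\Pi_\eta$ have at most one point.

For a point $x\in P\cap Q$, let $j(x)$ be the least $j$ such that both $P$ and $Q$ have fewer than $\Theta$ points in the part of $\Pi_j$ containing $x$. At most $N\Theta\le E/2$ points have $j(x)=0$.

After possibly interchanging the linkages and their orders, we find $j\ge1$ and a set $\Phi$ of at least $E/(4\eta)$ points with the following property. Each $x\in\Phi$ has $j(x)=j$, and its path $Q$ has at least $\Theta$ points in the part of $\Pi_{j-1}$ containing $x$.

Let $\lambda$ number the parts of $\Pi_{j-1}$ in the order for $\mathcal P$. Let $\mathcal Q'$ consist of those intersections of paths of $\mathcal Q$ with these parts that contain at least $\Theta$ points. It is a linkage of at most $E/\Theta$ paths. Each $P$ has fewer than $3\Theta$ points of $\Phi$ in any part. Finally,
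$$\Lambda\left(\frac{dE}{\Theta}+N(d+3\Theta)\right)\le\frac{E}{8\eta}+32\eta\Lambda^2dN<\frac{E}{4\eta}.$$
Lemma 6, applied to $\mathcal P$ and $\mathcal Q'$, gives a chain, a contradiction. ∎

## 6. Proof of Theorem 1

Fix a perfect orientation $D$ of $B$, and obtain $\bar D$ by contracting its matching edges. A set $Z\subseteq V(\bar D)$ is *$w$-linked* if, whenever $|X|<w$, some strong component of $\bar D-X$ contains more than half of $Z$. The next lemma is the standard separator recursion; compare [JRST, HRW].

**Lemma 9.** If $\bar D$ has no $w$-linked set, then a perfect matching decomposition of width at most $12w$ can be found in time $|V(B)|^{O(w)}$.

*Proof.* We recurse on disjoint sets $U,Z$ such that $|Z|\le2w$ and no walk in $\bar D-Z$ leaves $U$ and returns. Start with $U=V(\bar D)$ and $Z=\emptyset$. A singleton $U$ is represented by two sibling leaves, the ends of its matching edge.

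Otherwise, find by exhaustive search a set $X$ witnessing that $Z$ is not $w$-linked. Add a vertex of $U$ to $X$. List the singletons of $U\cap X$, followed by the strong components $U_j$ of $\bar D[U]-X$ in topological order. Attach their trees along a path in this order.

For $U_j$, recurse with $Z_j=X\cup(Z\cap K_j)$, where $K_j$ is the strong component of $\bar D-X$ containing $U_j$. We have $|Z_j|\le2w$. A walk in $\bar D-Z_j$ from $U_j$ to $U_j$ stays in $K_j$, so it avoids $Z$, and hence stays in $U_j$.

Each new cut displays a member of the list or the union of an initial part of it. No walk avoiding $X\cup Z$ leaves such a set and returns. Any other perfect matching corresponds to disjoint cycles in $\bar D$. Deleting $X\cup Z$ removes at most $6w$ of their edges. What remains consists of cycles that do not cross the cut, and at most $3w$ paths that each cross it at most twice. ∎

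Put $r=9k$. Let $\nu=O(r^2)$ be the number of vertices of $W_r$, and take $K,N$ from Lemma 8. For even $n$, let $\gamma=O(\log^2n)$ bound the number of rounds in the cut-matching theorem. Put
$$\delta=\frac1{10^4\gamma\nu},\qquad\mu=\lceil17\Lambda n/\delta\rceil,\qquad w=(\mu+n+1)n.$$
We can choose $n=O(r^{28}\log^6r)$ so that
$$n\ge100\gamma(KN+\nu),\qquad\delta n\ge8\Lambda d_n.$$
Then $\mu=O(r^{35}\log^8r)$ and $w=O(r^{63}\log^{14}r)$. By Lemma 9, it remains to find a conformal bisubdivision of $CG_k$ when $\bar D$ has a $w$-linked set $Z$.

**Step 1: segments.** Let $\mathcal B$ be the family of strongly connected subgraphs of $\bar D$ containing more than half of $Z$. Its members pairwise intersect. Its *cover number*, the least size of a vertex set meeting all members, is at least $w$.

Some path $P$ meets every member. To construct it, maintain a path whose last vertex is its only vertex in some member. If another member is missed, extend the path inside the first member until it first meets the second.

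Cut $P$ greedily into *segments*, so that the members first met in any one segment form a family of cover number exactly $n$. Ignore the remainder. This gives at least $\mu+n+1$ segments. Let $T$ be a minimum cover of the family of the first segment, so $|T|=n$. Keep $\mu$ segments $S_1,\dots,S_\mu$ disjoint from $T$.

Any two subsets $A,A'\subseteq T$ of equal size are joined by $|A|$ disjoint $A$–$A'$ paths. Indeed, if $|X|<|A|$, then $(T\setminus A)\cup X$ is not a cover. So some member avoids $X$ and meets $A$. Likewise, some member avoids $X$ and meets $A'$. Their union is strongly connected.

For each $i$, there is an $n$-set $T^{(i)}\subseteq V(S_i)$ with linkages of $n$ paths from $T$ to $T^{(i)}$ and from $T^{(i)}$ to $T$. To see this, apply Menger's theorem to two copies of $\bar D$, with an edge from the first copy of each vertex of $S_i$ to its second copy. Any set of fewer than $n$ vertices misses a member meeting $T$ and a member meeting $S_i$. So it misses a walk from $T$ through $S_i$ to $T$.

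Lift all these paths to $D$, so that they start at white vertices and end at black vertices. Add a new edge $e$ from the end of $P$ to its start. Then $C=P+e$ is a cycle. From now on $D$ denotes the resulting perfect orientation of $B+e$.

By Lemma 3, it suffices to find a subdivision of $W_r$ in some perfect orientation of $B+e$. By Lemma 5, we may assume that none of these orientations contains a chain.

**Step 2: light linkages.** For $Y\subseteq V(D)$, let $t(Y)$ count the edges of $T$ whose white end lies in $Y$. Step 1 gives
$$d^+(Y)\ge\min(t(Y),n-t(Y)).$$
Linkages from $T$ to $T^{(i)}$ and back concatenate into $n$ walks between the white ends of $T$. These walks have distinct starts and distinct ends, and each edge lies on at most two of them.

Call a set *anchored* if its vertices lie on distinct walks of one such family. If $U,U'$ are anchored, then
$$|U\cap Y|\le t(Y)+2d^+(Y),\qquad |U'\setminus Y|\le n-t(Y)+2d^+(Y).$$
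So every linkage between two anchored sets is recurrent. By (P1), this remains true after reversing a cycle.

By Lemma 7, we may choose the two linkages of each $S_i$ to be light.

Now play the cut-matching game on $T$. Answer each bisection $(A,T\setminus A)$ by the pairing of a light linkage from $A$ to $T\setminus A$. Also choose a light linkage in the opposite direction.

The paths of these at most $2\gamma$ linkages are the arcs of an Eulerian digraph $\Gamma$ on $T$. By the cut-matching theorem, every $A\subseteq T$ has at least $\frac14\min(|A|,n-|A|)$ outgoing arcs in $\Gamma$.

**Step 3: choosing segments and an orientation.** Choose $4\nu$ segments uniformly at random. A path of $\Gamma$ is *spoiled* if it meets a chosen segment. A path in one of the two linkages of $S_i$ is spoiled if it meets a chosen segment other than $S_i$.

By lightness, each linkage has at most $4\nu\delta n$ spoiled paths in expectation. For the linkages of $S_i$, this also holds conditional on choosing $S_i$. By Markov's inequality, with probability at least $1-0.08-0.16$ both of the following hold:

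- $\Gamma$ has at most $n/100$ spoiled paths;
- at least $2\nu$ chosen segments each have at most $n/100$ spoiled paths in their two linkages.

Fix such a choice, and consider one of these $2\nu$ segments $S_i$. The first vertices on $S_i$ of its incoming paths are $n$ distinct white vertices. The last vertices on $S_i$ of its outgoing paths are $n$ distinct black vertices.

Take the shortest initial part of $S_i$ containing $n/2$ vertices of one kind. The remainder contains at least $n/2$ of the other kind. We obtain a set $I_i$ of $n/2$ entry vertices and a set $O_i$ of $n/2$ exit vertices, one lying entirely before the other.

Keep $\nu$ segments for which this order is the same, and index them by $V(W_r)$. If the exits come first, reverse the cycle $C$. In the resulting perfect orientation $D^*$, each kept segment $S_v$ is a path on which $I_v$ precedes $O_v$.

**Step 4: wide connections.** Obtain $D_0$ from $D$ by deleting

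- all edges of $C$ incident with a kept segment;
- all edges with tail in some $S_v\setminus O_v$ or head in some $S_v\setminus I_v$, where $S_v$ is kept.

Let $D_0^*$ be the same edge set oriented as in $D^*$. In both digraphs, vertices of $O_v$ have no in-edges and vertices of $I_v$ have no out-edges. They differ by reversing at most $\nu$ subpaths of $C$.

We claim that $D_0^*$ has $KN$ disjoint $O_u$–$I_v$ paths whenever $u\ne v$. For any $Y$, put
$$\kappa=|O_u\setminus Y|+d_{D_0}^+(Y)+|I_v\cap Y|.$$
Suppose $\kappa<n/(100\gamma)$. The unspoiled outgoing paths give at least $0.49n-1$ disjoint paths in $D_0$ from $O_u$ to $T$. So $t(Y)\ge0.4n$. The incoming paths similarly give $n-t(Y)\ge0.4n$.

Hence at least $0.09n$ unspoiled paths of $\Gamma$ leave $Y$. Each edge lies on at most $2\gamma$ of them. Thus $d_{D_0}^+(Y)\ge0.09n/(2\gamma)>\kappa$, a contradiction.

By (P1), the corresponding cut value in $D_0^*$ is at least $n/(100\gamma)-\nu\ge KN$. Menger's theorem and (P2) prove the claim.

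**Step 5: routing the wall.** For each edge $f=uv$ of $W_r$, route $KN$ units of fractional flow from $O_u$ to $I_v$ in $D_0^*$. Require the total load at every vertex to be at most $K$. This is feasible by Step 4. Among all such routings, minimize the sum of the vertex loads.

By linear programming duality, there are $y(x)\ge0$ such that, for the common lengths $z(x)=1+y(x)$, every path used for $f$ is a shortest $O_u$–$I_v$ path. Distance from $O_u$, truncated at the distance to $I_v$, is a potential with equality on every edge used for $f$.

A vertex set meeting all paths used for $f$ has size at least $KN/K=N$. So their union contains a linkage $\mathcal P_f$ of $N$ paths from $O_u$ to $I_v$. These linkages are geodesic for the same lengths. They are recurrent in $D^*$, because $O_u$ and $I_v$ are anchored.

Choose one path uniformly and independently from each $\mathcal P_f$. By Lemma 8, two given choices intersect with probability at most $1/(8K)$. Each such event depends on fewer than $2K$ others. By the Local Lemma, some choice is pairwise disjoint.

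The chosen paths meet the kept segments only at their endpoints. On each segment, all arrivals precede all departures. Every vertex of $W_r$ has degree at most three, and has both an in-edge and an out-edge unless it is a leaf. So the chosen paths and suitable subpaths of the segments form a subdivision of $W_r$ in $D^*$.

Lemma 3 gives a conformal bisubdivision of $CG_k$ in $B$. This proves Theorem 1. ∎
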